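\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}

\begin{document}
\title{A short classification of indecomposable involutive solutions of the Yang-Baxter equation of level 2 with abelian permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jedli\v cka, Pilitowska and Zamojska-Dzienio classified the finite indecomposable involutive solutions of the Yang-Baxter equation that have multipermutational level at most~2 and an abelian permutation group. We give a short proof of their theorem which starts from the definitions and needs only basic facts about cyclic groups. The same argument covers infinite solutions.
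\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The Yang-Baxter equation came to algebra from statistical mechanics and quantum field theory. Drinfeld \cite{Dr} proposed to study the following combinatorial form of it. Take a non-empty set $X$ and a mapping $R\colon X^2\to X^2$, written as $R(x,y)=(\sigma_x(y),\tau_y(x))$. The triple $(X,\sigma,\tau)$ is a \emph{set-theoretic solution} when
\begin{equation}\label{eq:braid}
(\id\times R)(R\times \id)(\id\times R)=(R\times \id)(\id\times R)(R\times \id).
\end{equation}
It is \emph{non-degenerate} when all $\sigma_x$ and $\tau_y$ are permutations of $X$, and \emph{involutive} when $R^2=\id$.

\begin{convention}
The word \emph{solution} stands for a non-degenerate involutive set-theoretic solution.
\end{convention}

The permutations $\sigma_x$ generate the \emph{permutation group} $\G(X)$, and the solution is \emph{indecomposable} when this group is transitive. Identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$, one gets the \emph{retraction} $\mathrm{Ret}(X)$ of Etingof, Schedler and Soloviev \cite[Section 3.2]{ESS}. It is a solution on the set of classes, with $\sigma_{[x]}([y])=[\sigma_x(y)]$. A solution has \emph{multipermutational level at most~$2$} when $\mathrm{Ret}(\mathrm{Ret}(X))$ has a single element.

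Indecomposable solutions of prime size were determined in \cite{ESS}. Castelli, Pinto and Rump \cite{CPR} treated those of size $pq$, for primes $p$ and $q$, with an abelian permutation group. Then Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite[Main Theorem 4.5]{JPZ21} proved that every finite indecomposable solution of level at most~$2$ with an abelian permutation group belongs to an explicit family $\mathcal{C}(n_1,n_2,r)$. Their proof passes to an auxiliary $2$-reductive solution by means of the isotopy theorems of \cite{JPZ20}, and it extracts the parameters from the invariant factors of $\G(X)$.

Later work put this result into wider settings. Rump \cite{Rump22} studied general solutions of level~$2$. Jedli\v cka and Pilitowska \cite{JP23,JP25} described the indecomposable ones as homomorphic images of a universal solution, again using isotopes. Castelli and Trappeniers \cite[Sections 7 and 8]{CT} approached abelian permutation groups through braces and radical rings. They described the finite indecomposable solutions of any level by matrices, and they settled the infinite case of level~$2$, left open in~\cite{JPZ21}.

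The aim of this note is a proof of the theorem of \cite{JPZ21} that needs no auxiliary structure and no earlier classification result. It has two steps. First, the braid relation directly yields one permutation $\delta$ such that
\[
\sigma_{\sigma_x(y)}=\delta\sigma_y\qquad\text{for all }x,y\in X.
\]
Second, this identity shows that $\G(X)$ is generated by $\delta$ and any $\rho=\sigma_e$, and that $\delta^a\rho^i=\id$ forces $\delta^i=\id$. Two applications of this rule give all the conditions on $n_1$, $n_2$ and $r$.

The classification statements below are known; only the route is new. The family $\mathcal{C}(n_1,n_2,r)$ and the final isomorphism are taken from \cite{JPZ21}. Our $\delta$ is the permutation $L_{\rho(e)}$ of that paper, and parts (1) and (2) of Proposition~\ref{prop:two} are obtained there through the isotope (see also \cite[Section 3]{JP23}). What we add is the direct proof of Lemma~\ref{lem:delta}, which replaces the theory of isotopes, and the derivation of the parameters from the rule above, which replaces the structure theory of finite abelian groups.

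The note has four further sections. Section~\ref{sec:pre} restates the definitions as identities. Section~\ref{sec:con} presents the family and, for completeness, checks that its members are pairwise non-isomorphic solutions. Section~\ref{sec:main} contains the whole proof of the classification (Main Theorem~\ref{thm:main}); from Section~\ref{sec:con} it uses only Definition~\ref{de:C}. Section~\ref{sec:inf} deals with infinite solutions.

\section{Preliminaries}\label{sec:pre}

The first coordinates of \eqref{eq:braid} and of $R^2=\id$ say that
\begin{equation}\label{eq:sol}
R(x,y)=(w,z)\quad\Longrightarrow\quad \sigma_x\sigma_y=\sigma_w\sigma_z\quad\text{and}\quad x=\sigma_w(z).
\end{equation}
In particular, $\tau_y(x)=\sigma^{-1}_{\sigma_x(y)}(x)$, so $\sigma$ determines $\tau$. A bijection $\varphi$ between two solutions is therefore an isomorphism as soon as $\varphi(\sigma_x(y))=\sigma_{\varphi(x)}(\varphi(y))$ for all $x,y$.

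Level at most~$2$ means that all the permutations $\sigma_{[x]}$ of $\mathrm{Ret}(X)$ coincide, that is (cf.\ \cite[Proposition 4.7]{GI}),
\begin{equation}\label{eq:level}
\sigma_{\sigma_x(y)}\ \text{ does not depend on }x.
\end{equation}

Finally, let $G$ be a transitive abelian group of permutations of $X$, and let $e\in X$. Then $g\mapsto g(e)$ is a bijection $G\to X$, since an element fixing $e$ fixes every $h(e)$ with $h\in G$. We write $\Z_n$ for $\Z/n\Z$.

\section{A construction of solutions}\label{sec:con}

\begin{de}[{\cite[Theorem 3.1]{JPZ21}}]\label{de:C}
A triple of integers $(n_1,n_2,r)$ with $n_1,n_2\geq 1$ is \emph{admissible} if
\[
n_1\mid n_2,\qquad 0\leq r<n_2/n_1,\qquad n_2\mid n_1r^2.
\]
For such a triple, $\mathcal{C}(n_1,n_2,r)$ is the set $\Z_{n_1}\times\Z_{n_2}$ with
\begin{equation}\label{eq:C}
\sigma_{(a,i)}((b,j))=(b+i-ar,\ j+r(i-ar)+1).
\end{equation}
\end{de}

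The properties of this family are easiest to check without coordinates.

\begin{lemma}\label{lem:affine}
Let $A$ be an abelian group with an endomorphism $f$ such that $f^2=0$. Suppose that $A$ is generated by elements $u$ and $v=fu$. Then
\[
\sigma_x(y)=y+u+fx,\qquad \tau_y(x)=x-u-v-fy
\]
define an indecomposable solution of multipermutational level at most~$2$, and $\G(A)$ is the group of all translations of $A$.
\end{lemma}

\begin{proof}
All $\sigma_x$ and $\tau_y$ are translations. We have $f(\sigma_x(y))=fy+v$ and $f(\tau_y(x))=fx-v$. These equalities give \eqref{eq:level} and $R^2=\id$, and they show that each side of \eqref{eq:braid} sends $(x,y,z)$ to
\[
(z+2u+fx+fy,\quad y-2v+fx-fz,\quad x-2u-2v-fy-fz).
\]
The translations $\sigma_0$ and $\sigma_u$, by $u$ and $u+v$, generate all the others.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1 and Proposition 3.5]{JPZ21}}]\label{thm:con}
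Each $\mathcal{C}(n_1,n_2,r)$ is an indecomposable solution of multipermutational level at most~$2$ with permutation group $\Z_{n_1}\times\Z_{n_2}$. Distinct admissible triples give non-isomorphic solutions.
\end{theorem}

\begin{proof}
In $A=\Z_{n_1}\times\Z_{n_2}$ take the generators $u=(0,1)$ and $v=(1,r)$. Since $n_2v=n_1rv=0$, the endomorphism $f(a,i)=(i-ar)v$ is well defined. It satisfies $fu=v$ and $fv=0$, and the solution of Lemma~\ref{lem:affine} is \eqref{eq:C}.

The order and the exponent of the permutation group determine $n_1$ and $n_2$. For every $x$ we have $n_1v=n_1r(u+fx)$, which means that $(\sigma_{\sigma_x(x)}\sigma_x^{-1})^{n_1}=\sigma_x^{n_1r}$. If $\mathcal{C}(n_1,n_2,s)$ is an isomorphic solution, it satisfies the same identity. There, at $x=0$, the identity reads $(0,n_1s)=(0,n_1r)$, whence $s=r$.
\end{proof}

\section{Solutions with an abelian permutation group}\label{sec:main}

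Throughout this section, $(X,\sigma,\tau)$ is an indecomposable solution of multipermutational level at most~$2$ and $G=\G(X)$ is abelian. Finiteness is assumed only in Main Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:delta}
There exists $\delta\in G$ such that $\sigma_{\sigma_x(y)}=\delta\sigma_y$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:level}, the permutation $\delta_y=\sigma_{\sigma_x(y)}\sigma_y^{-1}$ depends on $y$ only. Given $y,z\in X$, choose $x$ with $\tau_y(x)=z$ and put $w=\sigma_x(y)$. By \eqref{eq:sol}, $\sigma_x\sigma_y=\sigma_w\sigma_z$ and $x=\sigma_w(z)$. As $G$ is abelian,
\[
\delta_y=\sigma_w\sigma_y^{-1}=\sigma_x\sigma_z^{-1}=\delta_z.\qedhere
\]
\end{proof}

Fix $e\in X$ and put $\rho=\sigma_e$.

\begin{proposition}\label{prop:two}
For all $a,i\in\Z$:
\begin{enumerate}
\item $\sigma_{\delta^a\rho^i(e)}=\delta^i\rho$;
\item $G=\langle\delta,\rho\rangle$;
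\item if $\delta^a\rho^i=\id$, then $\delta^i=\id$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:delta} gives $\sigma_{\sigma_x^{\pm1}(y)}=\delta^{\pm1}\sigma_y$. Hence, if $g$ is a product of permutations $\sigma_x^{\pm1}$ whose exponents add up to $k$, then
\[
\sigma_{g(e)}=\delta^k\rho.
\]
Since $\delta=\sigma_{\rho(e)}\sigma_e^{-1}$, the element $\delta^a\rho^i$ is such a product with $k=i$, and this is (1). By transitivity every $\sigma_x$ has the form $\delta^k\rho$, and this gives (2). If $\delta^a\rho^i=\id$, then (1) reads $\rho=\delta^i\rho$, which is (3).
\end{proof}

\begin{mthm}\label{thm:main}
Let $(X,\sigma,\tau)$ be a finite indecomposable solution of multipermutational level at most~$2$ whose permutation group is abelian. Then $(X,\sigma,\tau)\cong\mathcal{C}(n_1,n_2,r)$ for some admissible triple $(n_1,n_2,r)$.
\end{mthm}

\begin{proof}
Let $n_2$ be the order of $\rho$ and let $n_1$ be the order of $\delta$ modulo $\langle\rho\rangle$. By Proposition~\ref{prop:two}(2), $|X|=|G|=n_1n_2$. Write $\delta^{n_1}=\rho^m$ with $0\leq m<n_2$.

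Proposition~\ref{prop:two}(3), applied to $\rho^{n_2}=\id$, gives $\delta^{n_2}=\id$. Thus $n_1\mid n_2$ and $\rho^{mn_2/n_1}=\delta^{n_2}=\id$, so that $m=n_1r$ for an integer $r$ with $0\leq r<n_2/n_1$. Applied to $\delta^{-n_1}\rho^{n_1r}=\id$, the same rule gives $\id=\delta^{n_1r}=\rho^{n_1r^2}$. Hence $n_2\mid n_1r^2$, and the triple is admissible.

Put $\lambda=\delta\rho^{-r}$. Then $\lambda^{n_1}=\id$ and $G=\langle\lambda,\rho\rangle$. The mapping
\[
\varphi\colon\Z_{n_1}\times\Z_{n_2}\to X,\qquad \varphi(a,i)=\lambda^a\rho^i(e),
\]
is therefore well defined and onto, and it is a bijection because $|X|=n_1n_2$. As $\varphi(a,i)=\delta^a\rho^{i-ar}(e)$, Proposition~\ref{prop:two}(1) yields
\[
\sigma_{\varphi(a,i)}=\delta^{i-ar}\rho=\lambda^{i-ar}\rho^{r(i-ar)+1}.
\]
Consequently $\sigma_{\varphi(a,i)}(\varphi(b,j))=\varphi(b+i-ar,\ j+r(i-ar)+1)$. By \eqref{eq:C}, $\varphi$ is an isomorphism.
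\end{proof}

Together with Theorem~\ref{thm:con}, this shows that the isomorphism classes of these solutions correspond bijectively to the admissible triples.

\section{Infinite solutions}\label{sec:inf}

For $m\geq0$, with $\Z_0=\Z$, let $\mathcal{D}(m)$ be the set $\Z_m\times\Z$ with $\sigma_{(a,i)}((b,j))=(b+i,j+1)$. This is the solution of Lemma~\ref{lem:affine} for $u=(0,1)$ and $f(a,i)=(i,0)$. These solutions appear in \cite[Theorem 6.1]{JPZ21}, and Castelli and Trappeniers \cite[Section 8]{CT} proved that there are no others. Their result also follows from Proposition~\ref{prop:two}.

\begin{theorem}
An infinite indecomposable solution of multipermutational level at most~$2$ whose permutation group is abelian is isomorphic to $\mathcal{D}(m)$ for exactly one $m\geq 0$.
\end{theorem}

\begin{proof}
We keep the notation $G$, $\delta$, $e$, $\rho$ of Section~\ref{sec:main}. If $\rho$ had finite order, then so would $\delta$ by Proposition~\ref{prop:two}(3), and $G$ would be finite. So $\rho$ has infinite order. If $\delta^a\rho^i=\id$, then $\delta^i=\id$, hence $\rho^{i^2}=(\delta^a\rho^i)^i=\id$ and $i=0$. Thus $G=\langle\delta\rangle\times\langle\rho\rangle$.

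Choose $m$ with $\langle\delta\rangle\cong\Z_m$. Then $(a,i)\mapsto\delta^a\rho^i(e)$ is a bijection $\mathcal{D}(m)\to X$, and it is an isomorphism by Proposition~\ref{prop:two}(1). The number $m$ is determined by the permutation group $\Z_m\times\Z$.
\end{proof}

\end{document}
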